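\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cliques in random geometric graphs of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random geometric graph $\GG(n,d,p)$ has $n$ uniform points of the sphere $S^{d-1}$ as vertices, joined when their inner product exceeds a threshold chosen to give edge probability $p$. Devroye, Gy\"orgy, Lugosi, and Udina showed that its clique number falls from linear to logarithmic as $d$ grows, but their bounds leave its order open in intermediate dimensions. For fixed $p$, we find this order for every $d=d(n)$. When $p=1/2$ and $d\le\log^2n$, it is $nd^{-1/2}\big(2-(d/n)^{2/d}\big)^{-d/2}$. When $d=\Omega(\log^2n)$ it is $\log n$, and we also find the leading constant. In particular, the clique number is asymptotic to that of the Erd\H{o}s-R\'enyi graph if and only if $d/\log^2n\to\infty$.
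\end{abstract}
\maketitle

\section{Introduction}

Write $\omega(G)$ for the clique number of a graph $G$. For fixed $p\in(0,1)$, Grimmett and McDiarmid \cite{GM} and Matula \cite{Mat} proved that the Erd\H{o}s-R\'enyi graph satisfies
\begin{equation}\label{eq:ER}
\omega(G_{n,p})=(1+o(1))\frac{2\log n}{\log(1/p)}
\end{equation}
asymptotically almost surely (a.a.s.), that is, with probability tending to 1. Much larger cliques can appear when edges depend on hidden positions of the vertices. Here we study the standard high-dimensional model of this kind. Choose $x_1,\dots,x_n$ independently and uniformly from $S^{d-1}\subset\mathbb R^d$, where $d=d(n)\ge2$, and join $i$ to $j$ when $\ip{x_i}{x_j}\ge t$. The threshold $t=t(p,d)$ is the one giving edge probability $p$, so $t=0$ for $p=1/2$. Call this graph $\GG(n,d,p)$, and abbreviate its clique number to $\omega$.

For fixed $d$, a small cap already holds a clique of linear size. For $d\gg n^3$, the graph is close to $G_{n,p}$ in total variation \cite{BDER}. Devroye, Gy\"orgy, Lugosi, and Udina \cite{DGLU}, motivated by the problem of testing for correlated coordinates, began the study of how $\omega$ passes between these extremes. We state their bounds, and a later one, for $p=1/2$.

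\begin{theorem}[\cite{DGLU} for (i)--(iii); Arias-Castro, Bubeck, and Lugosi \cite{ABL} for (iv)]\label{thm:old}
Let $p=1/2$.
\begin{enumerate}[(i)]
\item If $d=o(\log n)$, then $\Ex[\omega]=n^{1-o(1)}$.
\item If $d\ge9\log^2n$, then $\omega=O(\log^3n)$ in probability.
\item If $d\gg\log^3n$, then $\omega$ a.a.s.\ satisfies \eqref{eq:ER}.
\item If $d\ge C\log n$, then the median of $\omega$ is at least $c\exp(c\log^2n/d)$, for absolute constants $c,C>0$.
\end{enumerate}
\end{theorem}

These results do not give the polynomial growth rate when $d$ is proportional to $\log n$, the order of $\omega$ when $d$ is near $\log^2n$, or the dimension at which \eqref{eq:ER} takes over. More recently, in work on Ramsey numbers, Ma, Shen, and Xie \cite{MSX} estimated the probability that $k$ given vertices form a clique when $d$ is a large multiple of $k^2$. Hunter, Milojevi\'c, and Sudakov \cite{HMS} simplified and sharpened this in a Gaussian model. Such estimates bound $\omega$ from above when $d$ is a large multiple of $\log^2n$.

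Our first result gives the order of $\omega$ up to dimension $\log^2n$. Define
\begin{equation}\label{eq:M}
\rho=1-\frac{(d/n)^{2/d}}{1-t},\qquad
M=\frac{\sqrt d}{(1-\rho^2)^{d/2}}=\frac n{\sqrt d}\left(\frac{1-t}{1+\rho}\right)^{d/2}.
\end{equation}

\begin{theorem}\label{thm:order}
For each $p\in(0,1)$ there are constants $c,C>0$ such that, whenever $2\le d\le\log^2n$, we a.a.s.\ have $cM\le\omega\le CM$. In particular,
\[
\omega(\GG(n,d,1/2))=\Theta\left(\frac{n}{\sqrt d}\,\Big(2-(d/n)^{2/d}\Big)^{-d/2}\right).
\]
\end{theorem}

In the remaining dimensions we find the leading constant as well. Let $\Phi$ be the standard normal distribution function, and define $\tau$ by $\Phi(-\tau)=p$. For $\lambda\ge0$, consider the law $N(\lambda,1)$ conditioned on $[\tau,\infty)$. Its mean $m(\lambda)$ and its relative entropy $J(\lambda)$ with respect to $N(0,1)$ are
\[
m=\Lambda',\qquad J=\lambda\Lambda'-\Lambda,\qquad\text{where }\Lambda(\lambda)=\tfrac12\lambda^2+\log\Phi(\lambda-\tau).
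\]
Put $g(\theta)=\theta-\log(1+\theta)$, and for $\kappa,\alpha>0$ let
\begin{equation}\label{eq:F}
F(\kappa,\alpha)=\min_{\lambda\ge0}\left\{\frac\kappa2\Big(J(\lambda)-\frac{m(\lambda)^2}2\Big)+\frac{\alpha}{2\kappa}\,g\Big(\frac{\kappa\, m(\lambda)}{\sqrt\alpha}\Big)\right\}.
\end{equation}
For $\alpha=\infty$, replace the last term by its limit $\kappa m(\lambda)^2/4$.

\begin{theorem}\label{thm:const}
If $d/\log^2n\to\alpha\in(0,\infty]$, then a.a.s.
\[
\omega=(\kappa(\alpha)+o(1))\log n,\qquad\text{where }\kappa(\alpha)=\sup\{\kappa:F(\kappa,\alpha)<1\}.
\]
The function $\kappa(\alpha)$ is finite and nonincreasing. It equals $2/\log(1/p)$ at $\alpha=\infty$, and is strictly larger for every finite $\alpha$.
\end{theorem}

Together, the two theorems answer the three questions raised after Theorem~\ref{thm:old}.

\begin{corollary}\label{cor:main}
Fix $p\in(0,1)$.
\begin{enumerate}[(i)]
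\item If $d/\log n\to\beta\in(0,\infty)$, then a.a.s.\ $\omega=n^{1-\frac\beta2\log(2-e^{-2/\beta})+o(1)}$.
\item If $\log n\ll d\ll\log^2n$, then a.a.s.\ $\omega=\sqrt d\,\exp\big((2+o(1))\log^2n/d\big)$.
\item The clique number $\omega$ a.a.s.\ satisfies \eqref{eq:ER} if and only if $d/\log^2n\to\infty$.
\end{enumerate}
\end{corollary}

Our starting point is McKinley's treatment \cite{McK} of random graphs sampled from a graphon that approaches 1. She finds a large clique by restricting to a shrinking window in which missing edges are about as numerous as vertices, and deleting an endpoint of each missing edge. A first moment calculation then shows that only a constant factor is lost. On the sphere no point is special, but a cap can serve as the window, and $\rho$ is essentially the parameter of the cap at which her balance occurs. When $\rho$ is bounded below, her deletion argument gives the lower bound in Theorem~\ref{thm:order}. When $\rho$ is small, we gain a further factor $1/\rho$ by widening the cap and choosing vertices greedily.

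For the upper bound we must show that no other window does better. We use the rearrangement inequality of Baernstein and Taylor \cite{BT}, together with a first moment count organized by the algorithm of Kleitman and Winston \cite{KW}. The closest precedent that we know is due to Feige, Langberg, and Schechtman \cite{FLS}. Building on \cite{FS}, they combined spherical isoperimetry with a sampling argument to bound independent sets in graphs joining nearly antipodal random points. To lose only a constant factor, we run the algorithm through all scales of caps.

Theorem~\ref{thm:const} rests on comparing the Gram matrix of $k$ points with a Gaussian matrix, as in \cite{BDER}. In our range, one large eigenvalue survives the comparison and produces the last term of \eqref{eq:F}. The lower bound uses a weighted second moment in the spirit of \cite{AP}, an approach that \cite{McK} suggests for graphons. We do not determine the leading constant in Theorem~\ref{thm:order}, and we do not treat $p$ varying with $n$.

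Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:super} proves the bounds behind Theorem~\ref{thm:order}. Section~\ref{sec:log} proves Theorem~\ref{thm:const}, and then completes the proofs of Theorem~\ref{thm:order} and Corollary~\ref{cor:main}. One estimate needed for the second moment is given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is fixed, $n$ is large, and $L=\log n$. We write $a\asymp b$ if $a/b$ lies between positive constants depending only on $p$. The uniform probability measure on any sphere is denoted by $\sigma$. By the central limit theorem for a coordinate of a uniform point, $t\sqrt d\to\tau$ as $d\to\infty$.

Let $T_D(a)=\sigma\{x\in S^{D-1}:\ip x{e_1}\ge a\}$. By \cite[Lemma 2.1]{BGK},
\begin{equation}\label{eq:tail}
T_D(a)\asymp\frac{(1-a^2)^{(D-1)/2}}{a\sqrt D}\qquad\text{for }\sqrt{2/D}\le a<1 .
\end{equation}
We use the following special case of the spherical rearrangement inequality.

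\begin{theorem}[Baernstein and Taylor \cite{BT}]\label{thm:BT}
Let $U,V\subseteq S^{D-1}$ be measurable, and let $U^*,V^*$ be concentric caps with the same measures as $U,V$. For every $a$,
\[
\sigma^2\{(x,y)\in U\times V:\ip xy\ge a\}\le\sigma^2\{(x,y)\in U^*\times V^*:\ip xy\ge a\}.
\]
\end{theorem}

The \emph{non-edge density} of $U\subseteq S^{d-1}$ is the probability that two independent uniform points of $U$ have inner product less than $t$.

\begin{lemma}\label{lem:iso}
If $H$ is a cap and $\sigma(U)\ge\sigma(H)>0$, then the non-edge density of $U$ is at least that of $H$.
\end{lemma}

\begin{proof}
For equal measures this is Theorem~\ref{thm:BT}. Otherwise, split $U$ into $N$ parts of equal measure, and consider all unions of $\lceil N\sigma(H)/\sigma(U)\rceil$ parts. Their average non-edge density is that of $U$, up to $O(1/N)$. Each has at least the non-edge density of a cap of the same measure, and this tends to the non-edge density of $H$ as $N\to\infty$.
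\end{proof}

The next standard fact lets us prove lower bounds in expectation only; compare \cite[Theorem 2.2]{DHM}.

\begin{lemma}\label{lem:conc}
If $\Ex[\omega]\to\infty$, then a.a.s.\ $\omega=(1+o(1))\Ex[\omega]$.
\end{lemma}

\begin{proof}
Deleting a vertex lowers $\omega$ by at most 1, and does so for at most $\omega$ vertices. The Efron--Stein inequality \cite[Section 3.3]{BLM} therefore gives $\operatorname{Var}(\omega)\le\Ex[\omega]$. Now apply Chebyshev's inequality.
\end{proof}

Finally, we describe the inner products of $j\le d/2$ uniform points. Let $G$ be their Gram matrix, and write $G=I+A/\sqrt d$. Let $Q$ be the law of a symmetric $j\times j$ matrix with zero diagonal and independent $N(0,1)$ entries above it. Put
\[
\psi(\theta)=\tfrac12\theta^2-g(\theta),\qquad\text{so that }\psi(0)=0\text{ and }\psi'(\theta)=\frac{\theta^2}{1+\theta}.
\]
Thus $\psi$ is increasing on $(-1,\infty)$, and $\psi(\theta)\le\theta^3/3$ for $\theta\ge0$. Also $g\ge0$, and both $\psi(\theta)/\theta^2$ and $g(\theta)/\theta$ are strictly increasing on $(0,\infty)$.

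\begin{lemma}\label{lem:gram}
Let $R_j(A)$ be the density of the law of $A$ with respect to $Q$. If the eigenvalues $\theta_1,\dots,\theta_j$ of $A/\sqrt d$ all exceed $-1$, then
\[
\log R_j(A)=\frac d2\sum_i\psi(\theta_i)+\frac{j+1}2\sum_ig(\theta_i)+O(j^3/d).
\]
Otherwise $R_j(A)=0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.1.3]{Mui}, the entries of $G$ above the diagonal have density $c_{j,d}(\det G)^{(d-j-1)/2}$ on the set where $G$ is positive definite, with
\begin{equation}\label{eq:norm}
c_{j,d}=\pi^{-j(j-1)/4}\prod_{i=0}^{j-1}\frac{\Gamma(d/2)}{\Gamma((d-i)/2)}=\Big(\frac d{2\pi}\Big)^{j(j-1)/4}e^{O(j^3/d)}.
\end{equation}
The last step is Stirling's formula. Since $\sum\theta_i=0$, we have $\log\det G=-\sum g(\theta_i)$. Rescale by $\sqrt d$ and divide by the density of $Q$, which is $(2\pi)^{-j(j-1)/4}\exp(-\frac d4\sum\theta_i^2)$.
\end{proof}

\section{Random geometric graphs with clique number $\Theta(M)$}\label{sec:super}

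In this section we assume that
\begin{equation}\label{eq:range}
\rho\ge K/\sqrt d\qquad\text{and}\qquad d\ge d_0,
\end{equation}
where $K$ is large in terms of $p$, and $d_0$ is large in terms of $p$ and $K$. The positive constants $c,C$ may change from line to line. They depend only on $p$, and not on $K$. The two expressions in \eqref{eq:M} give
\begin{equation}\label{eq:Mlow}
M\ge\sqrt d\,e^{d\rho^2/2}\qquad\text{and}\qquad M\ge nC^{-d}.
\end{equation}
In particular, $M\to\infty$.

\subsection{A family of caps}

Let $r_0=(2|\tau|+4)/\sqrt d$. We may assume that $|t|\le r_0/2$ and $\rho\ge2r_0$. For $r\in[r_0,1]$, define
\[
H(r)=\{x:\ip x{e_1}\ge s\},\qquad\text{where }s^2=\frac{r+t}{1+r},\ s>0,
\]
and set
\[
u(r)=\frac1{\sqrt{rd}}\left(\frac{1-t}{1+r}\right)^{d/2},\qquad q(r)=\frac{(1-r^2)^{d/2}}{r\sqrt d}.
\]
Notice that
\begin{equation}\label{eq:balance}
nu(\rho)=M/\sqrt\rho\qquad\text{and}\qquad q(\rho)=1/(\rho M).
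\end{equation}
Taking logarithms shows that, for $r_0\le r\le r'\le1$,
\begin{equation}\label{eq:uratio}
e^{d(r'-r)/4}\le u(r)/u(r')\le e^{d(r'-r)},\qquad q(r)\ge e^{d(r'^2-r^2)/2}q(r').
\end{equation}
In the other direction,
\begin{equation}\label{eq:qratio}
q(r)\le2e^{d(r'^2-r^2)}q(r')\qquad\text{if }0<r\le r'\le\min(2r,0.6).
\end{equation}

Write a point of $S^{d-1}$ as $x=(a,\sqrt{1-a^2}\,x')$. We call $a$ its \emph{height} and $x'\in S^{d-2}$ its \emph{direction}. For a uniform point of $H(r)$, the direction is uniform and independent of the height.

\begin{lemma}\label{lem:cap}
Let $r\in[r_0,1]$.
\begin{enumerate}[(i)]
\item We have $\sigma(H(r))\asymp u(r)$.
\item Points $x,y\in H(r)$ with $\ip{x'}{y'}\ge-r$ are adjacent.
\item The non-edge density of $H(r)$ is at least $c(1-r)q(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r/4\le s^2\le\min(3r/2,2/3)$, and hence $s>|t|$. Since $1-s^2=(1-t)/(1+r)$, part (i) follows from \eqref{eq:tail}.

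Points at heights $a,b\ge s$ are adjacent exactly when $\ip{x'}{y'}\ge-h(a,b)$, where
\[
h(a,b)=\frac{ab-t}{\sqrt{(1-a^2)(1-b^2)}},\qquad\frac{\partial h}{\partial a}=\frac{b-ta}{(1-a^2)^{3/2}(1-b^2)^{1/2}}>0 .
\]
As $h$ is symmetric and $h(s,s)=r$, we obtain (ii).

For (iii), assume $r<1$ and let $\delta=c_0(1-r)/(sd)$, with $c_0$ a small constant. On $[s,s+\delta]^2$ the partial derivatives of $h$ are at most $Cs$, so there $h\le r+(1-r)/d$. The height of a uniform point of $S^{d-1}$ has density of order $\sqrt d\,(1-a^2)^{(d-3)/2}$, which varies by a bounded factor on $[s,s+\delta]$. By (i), these heights therefore make up a fraction at least $c(1-r)$ of $H(r)$. The non-edge density is thus at least $c(1-r)^2\,T_{d-1}(r+(1-r)/d)$. By \eqref{eq:tail}, the last factor is at least $cq(r)/(1-r)$.
\end{proof}

\subsection{The upper bound}

We first show that the non-edge density of a set must grow with its measure at a definite rate.

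\begin{lemma}\label{lem:sat}
There are constants $c_1>0$ and $C_1\ge1$ with the following property. For integers $j\ge0$, put
\[
u_j=C_1e^{j-1/\rho}M/n,\qquad q_j=c_1e^{\rho j/6}/(\rho M).
\]
Then every set of measure at least $u_j$ has non-edge density at least $q_j$.
\end{lemma}

\begin{proof}
We begin by choosing $r_1\in[\rho/2,1)$ such that
\begin{equation}\label{eq:r1}
nu(r_1)\le Ce^{-1/\rho}M,\qquad(1-r_1)q(r_1)\ge c/(\rho M).
\end{equation}
If $\rho\le1/2$, take $r_1=\rho+8/(\rho d)\le\min(2\rho,0.6)$. Then \eqref{eq:r1} follows from \eqref{eq:balance}--\eqref{eq:qratio} and $\rho^{-1/2}\le e^{1/\rho}$. If $\rho>1/2$, take $r_1=\rho-1/d$. The first inequality again follows from \eqref{eq:uratio}. For the second, Bernoulli's inequality gives
\[
\frac{q(r_1)}{q(\rho)}\ge\left(1+\frac1{4d(1-\rho)}\right)^{d/2}\ge\frac1{8(1-\rho)}\ge\frac1{8(1-r_1)} .
\]

Now let $r=\max(r_1-j/d,\,r_0)$. By Lemma~\ref{lem:cap}(i), \eqref{eq:uratio}, and \eqref{eq:r1}, we have $\sigma(H(r))\le u_j$ if $C_1$ is large. By Lemmas~\ref{lem:iso} and \ref{lem:cap}(iii), it suffices to show that $(1-r)q(r)\ge ce^{\rho j/6}/(\rho M)$ whenever $u_j\le1$.

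If $r=r_1-j/d$, then $d(r_1^2-r^2)/2\ge jr_1/2\ge j\rho/4$, and we conclude by \eqref{eq:uratio} and \eqref{eq:r1}. If $r=r_0$, then $(1-r)q(r)\ge c$. In this case $u_j\le1$ gives
\[
j\le\frac1\rho+\log\frac nM=\frac1\rho+\frac{\log d}2+\frac d2\log\frac{1+\rho}{1-t}\le3d\rho .
\]
Hence $e^{\rho j/6}\le e^{d\rho^2/2}\le\rho M$ by \eqref{eq:Mlow}, as required.
\end{proof}

\begin{lemma}\label{lem:upper}
Under \eqref{eq:range}, a.a.s.\ $\omega\le CM$.
\end{lemma}

\begin{proof}
Let $N\ge0$ be least with $u_N\ge1$. We will trap most of any clique in a set of measure at most $u_0$, passing through phases $j=N-1,\dots,0$.

In phase $j$, for $U\subseteq S^{d-1}$, let $U^-$ consist of those $x\in U$ whose non-neighbors in $U$ have measure less than $q_ju_j$. Then $\sigma(U^-)\le u_j$, since a subset of $U^-$ of measure $u_j$ would contradict Lemma~\ref{lem:sat}. The phase takes as input a set $U$ with $\sigma(U)\le u_{j+1}$ and a set $Z$ of vertices. As long as some unselected vertex of $Z$ lies in $U\setminus U^-$, we select the one with the smallest label, remove its non-neighbors from $U$, and recompute $U^-$. When there is no such vertex, we output $U^-$. Let $B_j$ be the set of selected vertices. The following are immediate.
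\begin{enumerate}[(a)]
\item The output has measure at most $u_j$.
\item Each selection removes measure at least $q_ju_j$, so $|B_j|\le\ell_j:=e/q_j$.
\item If $Z$ is a clique lying in the input set, then $Z\setminus B_j$ lies in the output.
\item Running the phase on $B_j$ instead of $Z$ gives the same output.
\end{enumerate}

Given a clique $Z$, start with the whole sphere, and pass the output and the unselected vertices of each phase to the next. At most $\sum_j\ell_j\le CM$ vertices are selected in all. Let $l=\lceil C_2M\rceil$, with $C_2$ to be chosen. If $|Z|\ge l+\sum_j\ell_j$, then some set $B$ of $l$ unselected vertices lies in the final output.

By (d), the input of phase $j$ is determined by the points of $B_{N-1},\dots,B_{j+1}$, and it contains the points of $B_j$. For fixed disjoint sets of labels $B_{N-1},\dots,B_0,B$, expose their points in this order. By (a), all the required containments hold with probability at most $u_0^l\prod_ju_{j+1}^{|B_j|}$. A union bound gives
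\[
\Pr\Big[\omega\ge l+\sum_j\ell_j\Big]\le\frac{(nu_0)^l}{l!}\prod_{j<N}\ \sum_{0\le i\le\ell_j}\frac{(nu_{j+1})^i}{i!}.
\]
For $i\le\ell$ we have $y^i\le(1+y/\ell)^\ell\ell^i$, so $\sum_{i\le\ell}y^i/i!\le\big(e(1+y/\ell)\big)^\ell$. Also $nu_{j+1}/\ell_j\le Ce^{2j}/\rho$. The logarithm of the product is therefore at most
\[
C\rho M\sum_{j\ge0}e^{-\rho j/6}\Big(j+\frac1\rho\Big)\le\frac{CM}\rho .
\]
If $C_2\ge eC_1$, then $(nu_0)^l/l!\le(enu_0/l)^l\le e^{-l/\rho}$. For $C_2$ large, the probability is thus at most $e^{-M}=o(1)$.
\end{proof}

\subsection{The lower bound}

For small $\rho$ we need to know that sets of directions of measure at least $e^{-1/\rho}$ do not contain unusually many nearly opposite pairs.

\begin{lemma}\label{lem:small}
Let $r\in[r_0,1/8]$, and let $V\subseteq S^{d-2}$ have measure at least $e^{-1/r}$. If $x,y$ are independent uniform points of $V$, then $\Pr[\ip xy<-r]\le Cq(r)$.
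\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:BT} to $V$ and $-V$. It then suffices to bound $\Pr[\ip xy\ge r]$ for independent uniform points of a cap $V^*$ of measure $\sigma(V)$. Condition on their heights $a,b$ along the axis of $V^*$. We claim that the conditional probability is at most $Cq(r)e^{4dr|ab|}$.

If $|ab|\le r/2$, then $\ip xy\ge r$ forces the directions, which lie in $S^{d-3}$, to have inner product at least $r-|ab|$. So the claim follows from \eqref{eq:tail} and \eqref{eq:qratio}. If $|ab|>r/2$, then $q(r)e^{4dr|ab|}\ge e^{dr^2}/(r\sqrt d)\ge1$, and the claim is trivial.

Since $2|ab|\le a^2+b^2$, the probability in question is at most $Cq(r)\,\Ex[e^{2dra^2}]^2$. On the whole of $S^{d-2}$, the moments of $(d-1)a^2$ are at most those of a squared standard normal variable, so $\int e^{da^2/4}\,d\sigma\le\sqrt3$. As $8r\le1$, Jensen's inequality gives
\[
\Ex[e^{2dra^2}]\le\Ex[e^{da^2/4}]^{8r}\le\big(\sqrt3/\sigma(V)\big)^{8r}\le\sqrt3\,e^8.\qedhere
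\]
\end{proof}

\begin{lemma}\label{lem:lower}
Under \eqref{eq:range}, a.a.s.\ $\omega\ge cM$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conc}, it is enough to show that $\Ex[\omega]\ge cM$.

Suppose first that $\rho\ge1/8$, and put $r=\min(\rho+1/d,1)$. Then $\sigma(H(r))\ge cM/n$ by \eqref{eq:balance} and \eqref{eq:uratio}. If $r<1$, we have $1-\rho^2\ge1-r^2+1/(4d)$, so Bernoulli's inequality gives $(1-r^2)^{d/2-1}\le8(1-\rho^2)^{d/2}$. By Lemma~\ref{lem:cap}(ii) and \eqref{eq:tail}, the non-edge density of $H(r)$ is at most $T_{d-1}(r)\le C/M$. If $r=1$, it is zero.

For a small constant $\varepsilon$, keep those of the first $\lfloor\varepsilon M/\sigma(H(r))\rfloor\le n$ vertices that lie in $H(r)$. In expectation there are at least $\varepsilon M-1$ of them, and they span at most $C\varepsilon^2M\le\varepsilon M/4$ non-edges. Deleting one endpoint of each non-edge leaves a clique, so $\Ex[\omega]\ge\varepsilon M/2$.

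Now suppose that $\rho<1/8$, and put $r=\rho-4/(\rho d)\in[\rho/2,\rho]$. By \eqref{eq:balance}--\eqref{eq:qratio},
\[
\sigma(H(r))\ge ce^{1/\rho}M/n\qquad\text{and}\qquad q(r)\le C/(\rho M).
\]
Say that two directions \emph{conflict} if their inner product is less than $-r$. By Lemma~\ref{lem:small}, every set of directions of measure at least $e^{-1/\rho}$ has conflict density at most $q_*:=C_3/(\rho M)$, for a constant $C_3$. Since $\rho M\ge K$, we may assume $q_*\le1/4$.

Extend the sample to an infinite sequence, scan it in order, and start with $V_0=S^{d-2}$. Suppose that $\sigma(V_i)\ge e^{-1/\rho}$. By Markov's inequality, at least half of $V_i$ consists of directions that conflict with at most a fraction $2q_*$ of $V_i$. Select the next sample point that lies in $H(r)$ and has such a direction. Obtain $V_{i+1}$ by removing from $V_i$ the directions that conflict with it. Then
\[
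\sigma(V_i)\ge(1-2q_*)^i\ge e^{-4q_*i}\ge e^{-1/\rho}\qquad\text{for }i\le M/(4C_3),
\]
so the process continues for this many steps. The selected points form a clique by Lemma~\ref{lem:cap}(ii). Each scanned point is selected with conditional probability at least $\frac12\sigma(H(r))e^{-1/\rho}\ge cM/n$. For a small constant $\varepsilon$, the expected time needed for $\lfloor\varepsilon M\rfloor$ selections is therefore at most $n/2$. Hence $\Pr[\omega\ge\lfloor\varepsilon M\rfloor]\ge1/2$.
\end{proof}

\section{Random geometric graphs with clique number $\Theta(\log n)$}\label{sec:log}

In Sections~\ref{sec:logup} and \ref{sec:loglow}, we assume that $d/L^2\to\alpha\in(0,\infty]$ and $k=(\kappa+o(1))L$ for a fixed $\kappa>0$. Constants may now depend on $\alpha$ and $\kappa$. We have $k/\sqrt d\to\gamma:=\kappa/\sqrt\alpha<\infty$. Put $\Psi(x)=\psi(\gamma x)/\gamma^2$, with $\Psi=0$ if $\gamma=0$. Then \eqref{eq:F} reads
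\begin{equation}\label{eq:I}
F(\kappa,\alpha)=\kappa\mathcal I,\qquad\text{where }\mathcal I=\tfrac12\min_{\lambda\ge0}\big(J(\lambda)-\Psi(m(\lambda))\big).
\end{equation}
The function $m$ is continuous and increasing, with $m(\lambda)>\lambda$. Moreover $J-m^2/2>0$, because this is the relative entropy of the conditioned law with respect to $N(m,1)$.

A set of points is a clique exactly when all off-diagonal entries of its matrix $A$ are at least $\tau_d:=t\sqrt d$. Let $\Lambda_d$, $m_d$, $J_d$ be defined like $\Lambda$, $m$, $J$, with $\tau_d$ in place of $\tau$. They converge locally uniformly to $\Lambda$, $m$, $J$. For a standard normal variable $Y$ and any real $y$,
\begin{equation}\label{eq:mgf}
\log\Ex\big[e^{yY}\mathbf 1_{Y\ge\tau_d}\big]=\Lambda_d(y)\le\Lambda_d(|y|).
\end{equation}

\subsection{The upper bound}\label{sec:logup}

\begin{lemma}\label{lem:first}
The probability that $k$ given vertices form a clique is at most $\exp(-(\mathcal I-o(1))k^2)$.
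\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:gram} with $j=k$. With $d'=\lceil d/2\rceil$, equation \eqref{eq:norm} gives
\[
\Ex\big[(\det G)^{-(d-d')/2}\big]=c_{k,d}/c_{k,d'}\le e^{k^2}.
\]
By Markov's inequality, the event $\mathcal E=\{\sum g(\theta_i)\le Bk^2/d\}$ fails with probability at most $e^{k^2-Bk^2/5}$. Fix $B$ with $B/5-1>\mathcal I$, so that we may restrict attention to $\mathcal E$. On $\mathcal E$ the $\theta_i$ are bounded, and so $g(\theta_i)\ge c\theta_i^2$. Hence the Frobenius norm satisfies $\|A\|_F\le B'k$ for a constant $B'$.

Fix a small $\eta>0$. Let $A^+$ be the part of the spectral decomposition of $A$ with eigenvalues greater than $\eta k$, and write $\|A^+\|_F=kx$. Then $0\le x\le B'$, and $A^+$ has rank at most $(B'/\eta)^2$. The other eigenvalues satisfy $\psi(\theta_i)\le C\eta\theta_i^2$. Since $\psi(\theta)/\theta^2$ is increasing, the eigenvalues of $A^+$ contribute at most $\psi(kx/\sqrt d)$ to $\sum\psi(\theta_i)$. Lemma~\ref{lem:gram} therefore gives, on $\mathcal E$,
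\begin{equation}\label{eq:Rup}
\log R_k(A)\le\tfrac12k^2\big(\Psi(x)+C\eta+o(1)\big).
\end{equation}

The symmetric matrices of Frobenius norm 1 and rank at most $(B'/\eta)^2$ have an $\eta$-net of size $e^{O_\eta(k)}$, obtained by discretizing their eigenvalues and eigenvectors. If $A^+\neq0$, some $U$ in the net is within $\eta$ of $A^+/\|A^+\|_F$. Then $\operatorname{tr}(AU)\ge k(x-B'\eta)$. If $A^+=0$, the same inequality holds for some $U$, provided that we take the net to be closed under negation. Round $x$ down to a multiple $x_0$ of $\eta$. There are $e^{o(k^2)}$ pairs $(U,x_0)$, so it is enough to treat one.

Choose $\lambda\ge0$ with $m(\lambda)=\max(x_0,m(0))$. Then $\lambda\le B'$ and $\lambda x_0-\Lambda(\lambda)=J(\lambda)$. Also $\Psi(x)\le\Psi(m(\lambda))+C\eta$, since $\Psi$ is nondecreasing and locally Lipschitz. By Markov's inequality and \eqref{eq:mgf},
\begin{multline*}
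\log Q\big[A_{ii'}\ge\tau_d\text{ for all }i<i',\ \operatorname{tr}(AU)\ge k(x_0-B'\eta)\big]\\
\le-\tfrac12\lambda k^2(x_0-B'\eta)+\sum_{i<i'}\Lambda_d(\lambda k|U_{ii'}|).
\end{multline*}
The function $y\mapsto\Lambda_d(\sqrt y)$ is concave and increasing, because $\log\Phi$ is. As $\sum_{i<i'}U_{ii'}^2\le1/2$, Jensen's inequality bounds the last sum by
\[
\binom k2\Lambda_d\Big(\lambda\sqrt{k/(k-1)}\Big)=\tfrac12k^2\big(\Lambda(\lambda)+o(1)\big).
\]
Multiplying by the density bound \eqref{eq:Rup}, we see that the pair $(U,x_0)$ contributes probability at most
\[
\exp\Big(-\tfrac12k^2\big(J(\lambda)-\Psi(m(\lambda))-C\eta-o(1)\big)\Big)\le\exp\big(-k^2(\mathcal I-C\eta-o(1))\big).
\]
Here $C$ does not depend on $\eta$, so the lemma follows on letting $\eta\to0$.
\end{proof}

\subsection{The lower bound}\label{sec:loglow}

\begin{lemma}\label{lem:second}
If $F(\kappa,\alpha)<1$, then a.a.s.\ $\omega\ge k$.
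\end{lemma}

\begin{proof}
Write $F(\kappa,\alpha)=1-2\delta$, and fix $\lambda$ attaining the minimum in \eqref{eq:F}. Let $\nu$ be $N(\lambda,1)$ conditioned on $[\tau_d,\infty)$. For $j\le k$, let $P_j$ be the law of a symmetric $j\times j$ matrix with zero diagonal and independent entries of law $\nu$ above it. Call such a matrix \emph{good} if
\[
\|A-m_d(\lambda)\mathbf 1\mathbf 1^{\mathsf T}\|_{\mathrm{op}}\le C_0\sqrt k .
\]
The law $\nu$ is uniformly subgaussian, so by \cite[Corollary 4.4.8]{Ver} we can choose $C_0$ such that $P_k[\text{good}]\to1$. Principal submatrices of good matrices are good. The eigenvalues of a good matrix are at least $-C_0\sqrt k>-\sqrt d$, so $R_j(A)>0$. Define $f_j(A)=0$ unless $A$ is good, and for good $A$ put
\begin{equation}\label{eq:f}
f_j(A)=\frac1{R_j(A)}\prod_{i<i'}e^{\lambda A_{ii'}-\Lambda_d(\lambda)}\mathbf 1_{A_{ii'}\ge\tau_d}.
\end{equation}
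Thus $f_j$ is the density of $P_j$, restricted to good matrices, with respect to the geometric law of $A$. Lemma~\ref{lem:overlap} in the appendix shows that $f_j\le n^{(1-\delta)j}$ for $1\le j\le k$.

For a set $S$ of vertices, let $A_S$ be its matrix. Put $W_S=f_k(A_S)$ for $|S|=k$, and $X=\sum_SW_S$. If $X>0$, there is a $k$-clique. Also $\Ex[W_S]=P_k[\text{good}]=1-o(1)$.

Suppose that $T=S\cap S'$ has $j\ge1$ elements. Given the points of $T$, the weights $W_S$ and $W_{S'}$ are independent. By rotation invariance, their conditional expectations depend only on $A_T$. These expectations are at most $f_j(A_T)$, since the $T$-marginal of $P_k$ is $P_j$ and goodness passes to submatrices. Hence
\[
\Ex[W_SW_{S'}]\le\Ex[f_j(A_T)^2]\le n^{(1-\delta)j}.
\]
For disjoint $S,S'$, the left side is at most 1. Two uniformly chosen $k$-sets share $j$ elements with probability at most $(k^2/n)^j$. Therefore
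\[
\frac{\Ex[X^2]}{\Ex[X]^2}\le(1+o(1))\Big(1+\sum_{j\ge1}\big(k^2n^{-\delta}\big)^j\Big)=1+o(1),
\]
and a.a.s.\ $X>0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Since $J'=\lambda\Lambda''\ge0$ and $J(0)=\log(1/p)$, we have $F(\kappa,\infty)=\frac\kappa2\log(1/p)$. This gives the value of $\kappa(\infty)$.

For finite $\alpha$, the last term of \eqref{eq:F} equals $\frac12\sqrt\alpha\,m(\lambda)\,g(\theta)/\theta$, where $\theta=\kappa m(\lambda)/\sqrt\alpha$. It increases with $\kappa$ and tends to infinity with $\lambda$. The first term is a positive multiple of $\kappa$. So the minimum is attained, and $F$ increases strictly and without bound in $\kappa$. The last term also equals $\frac12\kappa m(\lambda)^2g(\theta)/\theta^2$, and $g(\theta)/\theta^2$ decreases strictly from $1/2$. Thus $F$ is increasing in $\alpha$. Taking $\lambda=0$ shows that $F(\kappa,\alpha)<1$ for some $\kappa>\kappa(\infty)$. This proves the assertions about the function $\kappa(\alpha)$.

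If $\kappa>\kappa(\alpha)$, then $F(\kappa,\alpha)>1$. By Lemma~\ref{lem:first} and \eqref{eq:I}, the expected number of $k$-cliques is at most $\exp\big(kL(1-F(\kappa,\alpha)+o(1))\big)=o(1)$. If $\kappa<\kappa(\alpha)$, Lemma~\ref{lem:second} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix $K$ and $d_0$ as in Section~\ref{sec:super}. Under \eqref{eq:range}, the result is given by Lemmas~\ref{lem:upper} and \ref{lem:lower}. If $d<d_0$, then $M\asymp n$, and the vertices in a small fixed cap form a clique of linear size.

It remains to consider $d\ge d_0$ and $\rho<K/\sqrt d$. By \eqref{eq:M}, we have $\rho\ge1-e^{-L/d}-2|t|$. This gives $|\rho|=O(1/\sqrt d)$ and $L/d=O(1/\sqrt d)$. Hence $\alpha_0L^2\le d\le L^2$ for some $\alpha_0=\alpha_0(p)>0$, and $M\asymp\sqrt d\asymp L$. Applying Theorem~\ref{thm:const} along subsequences shows that a.a.s.\ $\frac12\kappa(1)L\le\omega\le2\kappa(\alpha_0)L$.
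\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (i), we have $\rho\to1-e^{-2/\beta}$, and in (ii) we have $\rho=(2+o(1))L/d$. Substitute these in \eqref{eq:M}.

For (iii), Theorem~\ref{thm:const} gives sufficiency, and rules out a subsequence along which $d/L^2$ has a finite positive limit. If $d/L^2\to0$ along a subsequence, pass to a further one along which $d/L$ tends to $0$, to a finite positive limit, or to $\infty$. In the first case $M\ge nC^{-d}=n^{1-o(1)}$. In the second, $M\ge e^{d\rho^2/2}\ge n^c$. In the third, $M/L=(\sqrt d/L)\exp((2+o(1))L^2/d)\to\infty$. In each case, \eqref{eq:ER} fails by Theorem~\ref{thm:order}.
\end{proof}

\appendix
\section{Overlaps between weighted cliques}

Here we prove the bound used in Lemma~\ref{lem:second}, keeping the notation of its proof. We abbreviate $m(\lambda)$ and $J(\lambda)$ to $m$ and $J$.

\begin{lemma}\label{lem:overlap}
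For large $n$ and all $1\le j\le k$, we have $f_j\le n^{(1-\delta)j}$.
\end{lemma}

\begin{proof}
Let $A$ be a good $j\times j$ matrix. All error terms below are uniform in $j$ and $A$. Since $\sum_{i<i'}A_{ii'}=\frac12\mathbf 1^{\mathsf T}A\mathbf 1$, the logarithm of the product in \eqref{eq:f} is at most
\[
\tfrac12j^2J_d(\lambda)+O(j\sqrt k)=\tfrac12j^2J+o(jk).
\]

By Weyl's inequality, one eigenvalue of $A$ is $jm+o(j)+O(\sqrt k)$, and the others are $O(\sqrt k)$. Recall that $\sqrt d\ge ck$, and that $|\psi'(\theta)|\le2\theta^2$ for $\theta\ge-1/2$. The small eigenvalues therefore contribute $O(jk^{3/2}/\sqrt d)=o(jk)$ to $d\sum\psi(\theta_i)$. The remaining one contributes $d\,\psi(jm/\sqrt d)$, up to an error
\[
O\big((j^2+k)(\sqrt k+o(j))/\sqrt d\big)=o(jk).
\]
As $g\ge0$, Lemma~\ref{lem:gram} gives $\log R_j(A)\ge\frac d2\psi(jm/\sqrt d)-o(jk)$. Consequently,
\[
\frac{\log f_j(A)}j\le\frac j2\Big(J-\frac{m^2}2\Big)+\frac d{2j}\,g\Big(\frac{jm}{\sqrt d}\Big)+o(k).
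\]
Both main terms increase with $j$, because $J>m^2/2$ and $g(\theta)/\theta$ is increasing. At $j=k$, their sum is $(F(\kappa,\alpha)+o(1))L=(1-2\delta+o(1))L$.
\end{proof}

\end{document}
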